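# Exact Abstraction for Supervisory Control under Partial Observation Is Decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hierarchical and modular supervisory control replace a component by an abstraction and synthesize a supervisor for the result. Call the abstraction *exact* if this yields the maximally permissive nonblocking normal supervisor of the real system, for every environment and every specification. Under partial observation only sufficient conditions for optimality were known, and the main one, modified observation consistency, was recently proved undecidable. We characterize exactness itself and show that it is decidable, with no restriction on cycles or alphabets. Deciding whether a given, possibly nondeterministic, abstraction is exact is EXPTIME-complete. So is deciding whether any exact abstraction exists. For natural projections, exactness is equivalent to three explicit conditions and is PSPACE-complete. Quantifying over environments is essential: for a plant in isolation, the problem is undecidable.

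## 1. Introduction

The basic question of hierarchical control is when a supervisor designed on an abstraction is nonblocking and maximally permissive for the real plant.

**Previous results.** Under full observation, the observer property [20] together with local control consistency (LCC) [16] is sufficient. Synthesis equivalence provides further sound abstraction rules [12]. For nonblocking *verification*, where there is no supervisor to optimize, the observer property is the weakest compositional condition on projections [9], and the conflict preorder is decidable [19].

Under partial observation, early results required the abstraction to keep all observable events [6, 17]. Boutin et al. [2] introduced observation consistency (OC) and local observation consistency (LOC), which together preserve observability. Komenda and Masopust [7, 8] introduced modified observation consistency (MOC), which preserves supremal normal sublanguages under a nonconflict assumption.

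These conditions are only sufficient, and MOC is not preserved by parallel composition [7, errata]. LOC is decidable [3], but Miao, Komenda, Masopust and Ji [11] proved that OC and MOC are undecidable. They recover decidability when every cycle of the plant contains an observable high-level event.

**Contribution.** We decide the property that these conditions were designed to guarantee. We require it in every environment, as a reusable component of a modular system must. To our knowledge, this gives the first necessary and sufficient conditions for optimal hierarchical synthesis under partial observation, and the first procedure deciding whether a component has any exact abstraction.

Two kinds of environment drive the proofs. A *clock* synchronizes the observer's view with the high-level view, which turns a question about rational relations into one about regular languages. A *programmable* environment lets the supervisor simulate any other environment, which turns the search for a blocking environment into a finite fixed point.

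## 2. Definitions and main results

### Supervisors

Automata are deterministic and finite, with partial transition functions. They have generated languages $L(\cdot)$, marked languages $L_m(\cdot)$, and the usual synchronous product $\|$. We write $s|_\Gamma$ for the projection of $s$ onto $\Gamma$. Two words over $\Gamma_1$ and $\Gamma_2$ that agree on $\Gamma_1\cap\Gamma_2$ can be *merged*: they are the projections of one word over $\Gamma_1\cup\Gamma_2$.

Each event is observable or not, and controllable or not. The map $P$ erases unobservable events. As in the theory of MOC, we work with normal supervisors. Equivalently, **controllable events are observable**. Section 8 drops this assumption.

A *supervisor* over a set $O$ of observable events is a prefix-closed, possibly empty, language $W\subseteq O^*$ that is closed under appending uncontrollable events of $O$. Its *closed loop* with an automaton $N$ is
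$$W/N=\{s\in L(N): s|_O\in W\}.$$
The closed loops are exactly the prefix-closed languages $M\subseteq L(N)$ that are

- *controllable*: if $s\in M$, $\sigma$ is uncontrollable and $s\sigma\in L(N)$, then $s\sigma\in M$; and
- *normal*: if $s\in M$, $s'\in L(N)$ and $P(s')=P(s)$, then $s'\in M$.

Indeed, such an $M$ is generated by the closure of $P(M)$ under uncontrollable observable events.

A language $M\subseteq L(N)$ is *nonblocking* if each of its words extends to a word of $M\cap L_m(N)$. The union of all nonblocking closed loops is again one, denoted $\mathrm{Opt}(N)$. It is the prefix closure of the supremal controllable and normal sublanguage of $L_m(N)$.

### Components, tasks and abstractions

A *component* is a nonblocking automaton $G$ over $\Sigma$ with an *interface* $\Sigma_{hi}\subseteq\Sigma$. Its other events are *local*. Write $L=L(G)$ and $L_m=L_m(G)$.

A *task* is any automaton $C$ whose alphabet consists of $\Sigma_{hi}$ and finitely many fresh *private* events. It encodes an environment $E$ and a regular specification $K$ by $L(C)=L(E)$ and $L_m(C)=L_m(E)\cap K$. A task is *closed* if it has no private events and $L(C)=\Sigma_{hi}^*$, so that it is just a specification. An *interface supervisor* is a supervisor over the observable events of $C$.

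The map $Q$ erases local events and keeps interface and private events. Note that $PQ=QP$.

An *abstraction* of $G$ is a component $H$ with the same interface, whose local events are unobservable, and with $Q(L(H))=Q(L)$. This covers nondeterministic automata over $\Sigma_{hi}$, since a choice of successor can be coded by unobservable events following the transition. There are two canonical abstractions:

- the *natural projection* $G_{hi}$, which has no local events, generates $Q(L)$ and marks $Q(L_m)$;
- the *hiding* $G^\circ$, obtained by renaming the local events of $G$ to fresh unobservable ones.

Since $Q(L(G\|C))=Q(L)\|L(C)=Q(L(H\|C))$, every interface supervisor $W$ satisfies
$$Q(W/(G\|C))=Q(W/(H\|C)),\qquad W/(N\|C)=Q(W/(N\|C))\,\|\,L(N)\quad(N=G,H).\tag{1}$$

**Definition.** $H$ is *exact for $C$* if an interface supervisor that generates $\mathrm{Opt}(H\|C)$ also generates $\mathrm{Opt}(G\|C)$. It is *exact* if it is exact for every task. The component $G$ is *abstractable* if, for every task $C$, some interface supervisor generates $\mathrm{Opt}(G\|C)$.

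An interface supervisor generating $\mathrm{Opt}(H\|C)$ always exists, and by (1) it does not matter which one is used. Interface supervisors have the same closed loops in $G\|C$ and $G^\circ\|C$, up to renaming. Hence
$$G\text{ is abstractable}\iff G^\circ\text{ is exact}\iff G\text{ has an exact abstraction}.$$

### The conditions

Let $\Sigma_o$ be the set of observable events of $G$, let $V=\Sigma_o\cup\Sigma_{hi}$, and write $\pi(s)=s|_V$. Let $U$ be the set of local events that are observable and uncontrollable. Consider the following conditions.

**(S1)** $\pi(L)=P(L)\,\|\,Q(L)$.

**(S2)** If $u\in P(L)$, $\sigma\in\Sigma_o\cap\Sigma_{hi}$ is uncontrollable, and $Q(u)\sigma\in QP(L)$, then $uv\sigma\in P(L)$ for some $v\in U^*$.

Recall that $Q$ is an *observer* if, whenever $s\in L$ and $Q(s)t\in Q(L_m)$, there is $v$ with $sv\in L_m$ and $Q(v)=t$.

For components with the same interface, write $G_1\preceq G_2$ if, for every task $C$, the language $Q(\mathrm{Opt}(G_1\|C))\,\|\,L(G_2)$ is nonblocking in $G_2\|C$. Proposition 9 characterizes this relation by a finite fixed point.

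### Results

**Theorem 1 (arbitrary abstractions).** An abstraction $H$ of $G$ is exact if and only if $G$ satisfies (S1) and (S2), $G\preceq H$, and $H\preceq G$. Deciding whether $H$ is exact is EXPTIME-complete, and so is deciding whether $G$ is abstractable.

**Theorem 2 (natural projections).** $G_{hi}$ is exact if and only if $Q$ is an observer and (S1) and (S2) hold. Deciding this is PSPACE-complete. It takes polynomial time if $\Sigma=\Sigma_o\cup\Sigma_{hi}$.

Under full observation (S1) is trivial, and for an observer (S2) is LCC. Thus the classical sufficient conditions of [16] are also necessary.

**Theorem 3 (plants in isolation).** It is undecidable whether $G_{hi}$ is exact for all closed tasks. It is also undecidable whether $\mathrm{Opt}(G\|C)$ is generated by an interface supervisor for every closed task $C$. Both statements hold even if $Q$ is an observer, all states are marked, and $\Sigma=\Sigma_o\cup\Sigma_{hi}$.

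The tests in Theorems 1 and 2 can be run on one component at a time.

**Corollary 4 (modular systems).** Let $H_i$ be an exact abstraction of $G_i$ for $i=1,\dots,k$. Suppose that the local events of $G_i$ and $H_i$ occur neither in components with another index nor in $C$, and that the alphabet of $C$ contains all interfaces. Then every supervisor generating $\mathrm{Opt}(H_1\|\cdots\|H_k\|C)$ generates $\mathrm{Opt}(G_1\|\cdots\|G_k\|C)$. Shared events may be unobservable or uncontrollable.

*Proof.* Replace $H_i$ by $G_i$ for one $i$ at a time. The product of the other factors is a task. The given supervisor, which ignores any additional events, is an interface supervisor for that task. ∎

**Related ideas.** Condition (S1) is decomposability [15] of $\pi(L)$. The step from MOC to (S1) parallels the step from nondeducibility [18] to separability [10] in information-flow security. Our fixed point uses knowledge sets, as in [13], and pairs of state sets, as in the study of fair testing and conflicts [14, 19]. Theorem 3 adapts the reduction of [11].

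## 3. Separating information from blocking

**Lemma 5.** $H$ is exact for $C$ if and only if all of the following hold:

(a) $Q(\mathrm{Opt}(G\|C))$ is controllable and normal in $Q(L(G\|C))$;

(b) $Q(\mathrm{Opt}(G\|C))\,\|\,L(H)$ is nonblocking in $H\|C$;

(c) $Q(\mathrm{Opt}(H\|C))\,\|\,L(G)$ is nonblocking in $G\|C$.

*Proof.* Let $W$ be an interface supervisor generating $\mathrm{Opt}(H\|C)$. If it also generates $\mathrm{Opt}(G\|C)$, then (a) holds. By (1), the languages in (b) and (c) are then $\mathrm{Opt}(H\|C)$ and $\mathrm{Opt}(G\|C)$.

Conversely, assume (a)–(c). By (1), the language in (c) is $W/(G\|C)$, so $W/(G\|C)\subseteq\mathrm{Opt}(G\|C)$.

By (a), some interface supervisor $W'$ has $Q(W'/(G\|C))=Q(\mathrm{Opt}(G\|C))$. The language in (b) is $W'/(H\|C)$. Being nonblocking, it is contained in $W/(H\|C)$. Applying $Q$ and (1) gives $Q(\mathrm{Opt}(G\|C))\subseteq Q(W/(G\|C))$, and therefore $\mathrm{Opt}(G\|C)\subseteq W/(G\|C)$. ∎

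## 4. The information condition

For a word $z=\sigma_1\cdots\sigma_n$ and a fresh event $e$, the *tick*, put $z^e=\sigma_1e\cdots\sigma_ne$.

**Lemma 6.** Let $e\in\Gamma_1\cap\Gamma_2$, and let $z$ be a word over $(\Gamma_1\cup\Gamma_2)\setminus\{e\}$. Then $z^e$ is the only word over $\Gamma_1\cup\Gamma_2$ whose projections onto $\Gamma_1$ and $\Gamma_2$ are those of $z^e$.

*Proof.* Such a word has the form $w_1e\cdots w_ne$, where $w_i$ has the same two projections as $\sigma_i$. Every letter survives at least one projection, so $w_i=\sigma_i$. ∎

In particular, let $e$ be private and observable, and let $z\in V^*$. Then $P(s)=P(z^e)$ and $Q(s)=Q(z^e)$ together imply $\pi(s)=z$.

**Proposition 7.** Condition (a) of Lemma 5 holds for every task if and only if (S1) and (S2) hold.

*Proof. Sufficiency.* Fix $C$. Condition (S1) gives the following lifting property.

> $(*)$ Let $u$ be a word of observable events of $G\|C$ with $u|_\Sigma\in P(L)$. Let $t\in Q(L(G\|C))$ satisfy $P(t)=Q(u)$. Then some $s\in L(G\|C)$ has $P(s)=u$ and $Q(s)=t$.

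To see this, merge $u$ and $t$. The projection of the merged word onto $V$ lies in $P(L)\|Q(L)=\pi(L)$. So unobservable local events can be inserted to make its projection onto $\Sigma$ lie in $L$. Its projection onto the alphabet of $C$ is $t\in L(C)$.

Let $M=\mathrm{Opt}(G\|C)$, generated by a supervisor $W$ over all observable events. Let $s\in M$.

If $t\in Q(L(G\|C))$ and $P(t)=PQ(s)$, apply $(*)$ to $P(s)$ and $t$. The resulting word lies in $M$, so $Q(M)$ is normal.

Now let $\sigma$ be uncontrollable, with $Q(s)\sigma\in Q(L(G\|C))$. We show that $Q(s)\sigma\in Q(M)$.

- If $\sigma$ is unobservable, this follows from normality.
- If $\sigma$ is private, then $s\sigma\in L(G\|C)$, and hence $s\sigma\in M$.
- Otherwise, (S2) gives $v\in U^*$ with $(P(s)|_\Sigma)v\sigma\in P(L)$. Apply $(*)$ to $P(s)v\sigma$ and $Q(s)\sigma$. Since $P(s)v\sigma\in W$, the resulting word lies in $M$.

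*Necessity.* Take private controllable events $e,g$, and let $\Delta=\Sigma_{hi}\cup\{e,g\}$. For $f\in\Delta^*$, let the task $C_f$ generate $\Delta^*$ and mark the words that do not have $f$ as a prefix. Then $f\notin Q(\mathrm{Opt}(G\|C_f))$.

For $z\in P(L)\|Q(L)$, consider the following supervisor.

- It enables $g$ only when the observation so far is exactly $P(z^e)$.
- Between $g$ and the next $e$, it disables every controllable event except $e$.
- It disables nothing else.

Its closed loop $M_z$ with $G\|C_f$ does not depend on $f$. From any word of $M_z$, one can execute $e$ and then run $G$ to a marked state. Consequently,
$$f\notin Q(M_z)\ \Longrightarrow\ M_z\subseteq\mathrm{Opt}(G\|C_f).\tag{2}$$

Suppose (S1) fails. The inclusion $\pi(L)\subseteq P(L)\|Q(L)$ always holds, so there is $z\in(P(L)\|Q(L))\setminus\pi(L)$. Put $f=Q(z^e)g$, which lies in $Q(L(G\|C_f))$. By Lemma 6, $f\notin Q(M_z)$.

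Since $P(z)\in P(L)$, the language $M_z$ contains a word $sg$ with $P(s)=P(z^e)$. By (2), $Q(sg)\in Q(\mathrm{Opt}(G\|C_f))$. This word has the same observation as $f$, so normality fails in (a).

Suppose next that (S1) holds and (S2) fails for $u,\sigma$. Choose $t$ with $t\sigma\in Q(L)$ and $P(t)=Q(u)$. Merge $u$ and $t$ into a word $z$. By (S1), $z\in\pi(L)$, so $Q(z^e)g\in Q(M_z)$. Put $f=Q(z^e)g\sigma$, which lies in $Q(L(G\|C_f))$.

If $f\in Q(M_z)$, then $M_z$ contains a word $sgw\sigma$, where $P(s)=P(z^e)$ and $w$ consists of uncontrollable local events. This gives $uP(w)\sigma\in P(L)$ with $P(w)\in U^*$, contrary to the choice of $u,\sigma$. Hence (2) applies. The language $Q(\mathrm{Opt}(G\|C_f))$ contains $Q(z^e)g$ but not $f$, so controllability fails in (a). ∎

**Relation to MOC.** A language is MOC if every observation $u$ and every high-level word $t$ with $Q(u)=P(t)$ have a common realization. By $(*)$, (S1) implies that $L\|L(C)$ is MOC for every task. Conversely, suppose $L\|e^*$ is MOC. Applying this to $P(z^e)$ and $Q(z^e)$ gives (S1), by Lemma 6. So (S1) is the weakest strengthening of MOC that survives composition with environments.

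## 5. The blocking condition

Fix components $G_1,G_2$ with the same interface and with initial states $x_1,x_2$. In this section $\Sigma$, $V$, $U$ and $\pi$ refer to $G_1$. Let $D$ be the set of uncontrollable interface events. The uncontrollable events of $V$ are then those of $U\cup D$.

For $w\in V^*$, a set $Y$ of states of $G_1$, and a set $Z$ of states of $G_2$, define:

- $Y\cdot w$ as the set of states reached from $Y$ by words $s$ with $\pi(s)=w$;
- $Z\cdot w$ as the set of states reached from $Z$ by words $s$ with $Q(s)=Q(w)$.

A *configuration* is a pair $(Y,Z)$ with $Y=Y\cdot\varepsilon$ and $Z=Z\cdot\varepsilon$. We look for configurations from which $G_1$ can be kept able to reach a marked state along an interface word on which $G_2$ cannot.

An environment can block an event of $D$. Once it permits the event, however, that event races with uncontrollable local events. For $\sigma\in D$ and $u\in\Sigma_o^*$, we therefore put
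$$Y[\sigma,u]=\bigcup\{Y\cdot w: w\in U^*\sigma U^*,\ P(w)=u\}.$$
In particular, $Y[\sigma,P(\sigma)]=Y\cdot\sigma$. For $\sigma\in V$, define
$$\mathrm{Post}_\sigma(Y,Z)=\begin{cases}\{(Y\cdot\sigma,\ Z\cdot\sigma)\},&\sigma\notin D,\\ \{(Y[\sigma,u],\ Z\cdot\sigma):u\in\Sigma_o^*\},&\sigma\in D.\end{cases}$$

Given a family $\mathcal F$ of configurations, call $\sigma$ *$\mathcal F$-safe* at $(Y,Z)$ if $\mathrm{Post}_\sigma(Y,Z)\subseteq\mathcal F$. Call $\mathcal F$ *viable* if every $(Y,Z)\in\mathcal F$ satisfies the following.

**(V1)** Every event of $U$ is $\mathcal F$-safe at $(Y,Z)$.

**(V2)** For every $y\in Y$ there is $w=\sigma_1\cdots\sigma_n\in V^*$ such that

- each $\sigma_i$ is $\mathcal F$-safe at $(Y\cdot\sigma_1\cdots\sigma_{i-1},\ Z\cdot\sigma_1\cdots\sigma_{i-1})$;
- $\{y\}\cdot w$ contains a marked state;
- $Z\cdot w$ contains no marked state.

Unions of viable families are viable. Let $\mathcal F^*$ be the greatest viable family.

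### The programmable environment

Let $E$ have states idle (initial), done, and $\mathrm{wait}_\sigma$ for $\sigma\in D$. At idle it has a self-loop on every controllable interface event. Its other transitions are
$$\mathrm{idle}\xrightarrow{\mathrm{arm}_\sigma}\mathrm{wait}_\sigma\xrightarrow{\sigma}\mathrm{done}\xrightarrow{\mathrm{ack}}\mathrm{idle},\qquad \mathrm{wait}_\sigma\xrightarrow{\mathrm{cancel}}\mathrm{idle}.$$
The new events are private and observable. Among them, only the events $\mathrm{arm}_\sigma$ are controllable.

Let $E(Z_0)$ be the task that generates $L(E)$ and marks a word $t$ exactly when $t$ ends in idle and $Z_0\cdot(t|_{\Sigma_{hi}})$ contains no marked state. This marked language is regular, by the subset construction.

**Lemma 8.** If $(Y_0,Z_0)\in\mathcal F^*$, there is a nonempty supervisor whose closed loop with $G_1\|E(Z_0)$ is nonblocking, whichever state of $Y_0$ is used as the initial state of $G_1$.

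*Proof.* The supervisor always knows whether $E$ is idle. It stores a configuration $(Y,Z)$, initially $(Y_0,Z_0)$.

While $E$ is idle, the controllable events it enables are the $\mathcal F^*$-safe controllable events of $V$ and the events $\mathrm{arm}_\sigma$ with $\sigma\in D$ being $\mathcal F^*$-safe. On observing $\sigma\in V$ in this mode, it stores $(Y\cdot\sigma,Z\cdot\sigma)$.

After $\mathrm{arm}_\sigma$, it disables all controllable events and records the observation $u$ until ack or cancel occurs. On ack, it stores $(Y[\sigma,u],Z\cdot\sigma)$. On cancel, we have $u\in U^*$, and it stores $(Y\cdot u,Z)$.

By safety and (V1), the following hold whenever $E$ is idle:

- $(Y,Z)\in\mathcal F^*$;
- the state of $G_1$ lies in $Y$;
- $Z=Z_0\cdot t$, where $t$ is the interface word executed so far.

From any closed-loop word, we can return to idle by ack or cancel if necessary. Let $y$ be the state of $G_1$ at that point, and take $w$ from (V2). Follow a path from $y$ to a marked state with $\pi$-image $w$, replacing each $\sigma\in D$ by $\mathrm{arm}_\sigma\,\sigma\,\mathrm{ack}$. Every step is enabled. We end in idle, and $Z\cdot w$ contains no marked state, so the resulting word is marked. ∎

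**Proposition 9.** $G_1\not\preceq G_2$ if and only if there are $z\in\pi(L(G_1))$ and $x\in\{x_2\}\cdot z$ such that
$$(\{x_1\}\cdot z,\ \{x\}\cdot\varepsilon)\in\mathcal F^*.$$
This criterion can be decided in exponential time.

*Proof. If.* Call the displayed configuration $(Y_0,Z_0)$. Take further private controllable events $e,g,\rho$, and put
$$t_0=Q(z^e)g,\qquad R=(\Sigma_{hi}\cup\{e\})^*\rho\,\Sigma_{hi}^*.$$
Let $C$ generate the prefix closure of $R\cup t_0L(E)$ and mark $R\cup t_0L_m(E(Z_0))$.

Consider the supervisor that enables $g$ only at the observation $P(z^e)$, disables nothing else before $g$, and runs the supervisor of Lemma 8 after $g$. Its closed loop with $G_1\|C$ is nonblocking:

- A word without $g$ can be completed by executing $\rho$, if it has not yet occurred, and then running $G_1$ to a marked state.
- When $g$ occurs, Lemma 6 shows that $G_1$ is in a state of $Y_0$. Lemma 8 then applies.

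Since $z\in\pi(L(G_1))$, it follows that $t_0\in Q(\mathrm{Opt}(G_1\|C))$.

Some word of $G_2\|C$ with $Q$-image $t_0$ takes $G_2$ to $x$. By the definition of the marking of $E(Z_0)$, this word has no marked extension. Hence $G_1\not\preceq G_2$.

*Only if.* Let $M=\mathrm{Opt}(G_1\|C)$, and let $r\in Q(M)\|L(G_2)$ have no marked extension in that language. Put $t_0=Q(r)$, and let $x$ be the state of $G_2$ after $r$.

Let $M_0$ consist of the words $s\in M$ with $Q(s)=t_0t$ for some $t$. For such a word, define
$$[s]=\{s'\in L(G_1\|C):P(s')=P(s),\ Q(s')=Q(s)\}.$$
By normality, $[s]\subseteq M_0$. Let $Y(s)$ be the set of states of $G_1$ reached by words of $[s]$, and let $Z(s)=\{x\}\cdot(t|_{\Sigma_{hi}})$. If $s,sv\in M_0$, then
$$Y(s)\cdot\pi(v)\subseteq Y(sv),\qquad Z(s)\cdot\pi(v)=Z(sv).\tag{3}$$
For the inclusion, extend a word of $[s]$ by any path of $G_1$ with $\pi$-image $\pi(v)$. Insert the private events of $v$ at their original positions relative to the events of $V$. The result lies in $[sv]$.

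Let $\mathcal F$ consist of all configurations with empty first component, together with all configurations $(Y,Z(s))$ with $s\in M_0$ and $Y\subseteq Y(s)$. We show that $\mathcal F$ is viable. Configurations with empty first component satisfy (V1) and (V2) trivially.

*Claim.* Let $s\in M_0$, $Y\subseteq Y(s)$ and $\sigma\in V$. If $\sigma\in U$ or $s\sigma\in M$, then $\sigma$ is $\mathcal F$-safe at $(Y,Z(s))$.

For controllable $\sigma$, this follows from (3). Otherwise, take a member $(Y',Z(s)\cdot\sigma)$ of $\mathrm{Post}_\sigma(Y,Z(s))$ with $Y'\ne\emptyset$. Every state of $Y'$ is reached by a word $s'v$ such that:

- $s'\in[s]$;
- $v$ consists of uncontrollable events of $\Sigma$, and $Q(v)=Q(\sigma)$;
- $P(v)$ is the same for all states of $Y'$.

These words lie in $L(G_1\|C)$, because $Q(s'v)=Q(s\sigma)\in L(C)$. They lie in $M_0$ by controllability. They all belong to one class $[s'']$, and $Z(s'')=Z(s)\cdot\sigma$. So $Y'\subseteq Y(s'')$, which proves the claim.

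The claim gives (V1). For (V2), let $y\in Y\subseteq Y(s)$. Replacing $s$ by a member of $[s]$, we may assume that $s$ reaches $y$. Since $M$ is nonblocking, some $sv\in M$ is marked. Put $w=\pi(v)$.

By (3) and the claim, the successive events of $w$ are $\mathcal F$-safe. The set $\{y\}\cdot w$ contains a marked state. Suppose that $Z(s)\cdot w=Z(sv)$ also contained one. Then $r$ would extend to a word that takes $G_2$ to a marked state and has $Q$-image $Q(sv)\in Q(M)\cap L_m(C)$. This contradicts the choice of $r$. Thus (V2) holds, and $\mathcal F\subseteq\mathcal F^*$.

Finally, choose $s\in M$ with $Q(s)=t_0$, and put $z=\pi(s)$. Then $x\in\{x_2\}\cdot z$ and $Z(s)=\{x\}\cdot\varepsilon$. The insertion argument for (3) gives $\{x_1\}\cdot z\subseteq Y(s)$. So the required configuration lies in $\mathcal F^*$.

*Complexity.* Let $n$ be the total number of states of $G_1$ and $G_2$. There are at most $2^n$ configurations. The sets $Y[\sigma,u]$, over all $u$, are enumerated by a subset construction on two copies of $G_1$, one before and one after $\sigma$.

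For a given family, (V2) is a reachability question on triples $(y,Y,Z)$. Starting from all configurations and repeatedly deleting those that violate (V1) or (V2) computes $\mathcal F^*$. The pairs $(\{x_1\}\cdot z,\{x_2\}\cdot z)$ are enumerated by one more subset construction. The total time is $2^{O(n)}$ times a polynomial in the input size. ∎

## 6. Proofs of Theorems 1 and 2

### Proof of Theorem 1

The characterization follows from Lemma 5 and Proposition 7.

Condition (S1) is an equivalence of nondeterministic automata of polynomial size. A violation of (S2) can be found by guessing $u$ letter by letter, while tracking the sets of states consistent with $u$ and with $Q(u)$. Both conditions are therefore in PSPACE. Together with Proposition 9, this puts exactness in EXPTIME. Abstractability is the case $H=G^\circ$.

For hardness we use safety games with imperfect information. Such a game has a finite set of positions, an initial position $q_0$, a set of bad positions, and an observation $\mathrm{obs}(q)$ for each position $q$. Each position and action have a nonempty set of successors. The player chooses actions using only past observations, and the opponent chooses successors. Deciding whether the player can avoid bad positions forever is EXPTIME-complete [1]. We may assume that some bad position is reachable.

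Build an automaton $N$ with initial state $q_0$ and transitions
$$q\xrightarrow{a}(q,a)\xrightarrow{\tau_p}\hat p\xrightarrow{\mathrm{obs}(p)}p$$
for every non-bad position $q$, action $a$, and successor $p$ of $(q,a)$. Actions are controllable, the events $\tau_p$ are unobservable, and observations are observable and uncontrollable. Only the states $\hat p$ are marked.

The player wins if and only if $N$ has a nonempty nonblocking closed loop. Indeed, a winning strategy gives such a loop. Conversely, such a loop never reaches a bad position and enables some action at every position it reaches. Choosing one enabled action for each observation history gives a winning strategy.

Obtain $G$ by adding to $N$ a new initial state $\iota$, marked states $\omega$ and $f$, and the following transitions:

- unobservable transitions $\iota\to q_0$ and $\iota\to\omega$, with distinct labels;
- self-loops at $\omega$ on all observable events of $N$;
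- an observable uncontrollable transition $\omega\xrightarrow{\mathrm{reset}}\iota$;
- a transition on a controllable event $h$ from every state other than $f$ to $f$.

Let $\Sigma_{hi}=\{h\}$. Then $G$ is nonblocking, (S1) holds because $\Sigma_{hi}\subseteq\Sigma_o$, and (S2) is vacuous. The relation $G^\circ\preceq G$ always holds, by (1). So $G$ is abstractable if and only if $G\preceq G^\circ$.

Suppose the player wins. Take the closed task that marks only $\varepsilon$. Disabling $h$ and restarting the winning strategy after each reset gives a nonempty nonblocking closed loop. But every nonempty interface supervisor lets $G$ reach a bad position, and from there no marked word is reachable. Hence $G$ is not abstractable.

Conversely, suppose $G\not\preceq G^\circ$. Take $z$ and the configuration $(Y,Z)\in\mathcal F^*$ given by Proposition 9. The configuration $(\{f\},\{f\})$ violates (V2), so $z$ does not contain $h$. Hence $\omega\in Y$, and $Z$ is nonempty and does not contain $f$.

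Applying (V1) to reset gives $(\{\iota\}\cdot\varepsilon,Z)\in\mathcal F^*$. Take the supervisor of Lemma 8 for this configuration, and start $G$ at $q_0$. The supervisor never enables $h$, because the successor configuration would be $(\{f\},\{f\})$. It therefore yields a nonempty nonblocking closed loop of $N$, so the player wins.

Since EXPTIME is closed under complement, both problems are EXPTIME-hard. ∎

### Proof of Theorem 2

The $Q$-image of a nonblocking language of $G\|C$ is nonblocking in $G_{hi}\|C$. So $G\preceq G_{hi}$ always holds. By Theorem 1, it remains to show that $G_{hi}\preceq G$ if and only if $Q$ is an observer. This step is essentially the result of [9].

If $Q$ is an observer, every marked continuation in $\mathrm{Opt}(G_{hi}\|C)$ lifts to $G\|C$ from every corresponding low-level word. Hence $G_{hi}\preceq G$.

If $s,t$ violate the observer property, let $C$ mark the single word $Q(s)t$ and generate its prefixes. Then $\mathrm{Opt}(G_{hi}\|C)=L(C)$, but $s$ has no marked extension in $G\|C$. Hence $G_{hi}\not\preceq G$.

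*Upper bounds.* The observer property is decidable in polynomial time [21], so exactness of $G_{hi}$ is in PSPACE.

Now suppose $\Sigma=V$. Then (S1) asks whether $P(L)\|Q(L)\subseteq L$. This is inclusion of a nondeterministic automaton of polynomial size in a deterministic one, which takes polynomial time. Given (S1), condition (S2) is equivalent to the following:

> If $s,s'\sigma\in L$, $Q(s)=Q(s')$, and $\sigma\in\Sigma_o\cap\Sigma_{hi}$ is uncontrollable, then $sv\sigma\in L$ for some $v\in U^*$.

For one direction, apply (S2) to $P(s)$ and note that $sv\sigma\in P(L)\|Q(L)=L$. For the other, given $u,\sigma$ as in (S2), choose $s'\sigma\in L$ with $PQ(s')=Q(u)$, and obtain $s\in L$ by merging $u$ and $Q(s')$. The displayed condition is checked in polynomial time by reachability on pairs of states.

*Hardness.* Universality is PSPACE-complete for nondeterministic automata whose states are all accepting [5]. Let such an automaton accept $K\subseteq A^*$. Make the events of $A$ local and observable, and resolve nondeterminism by fresh unobservable local events.

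Add a state $f$ with self-loops on $A$, and a $b$-transition from every other state to $f$. Here $b$ is unobservable and $\Sigma_{hi}=\{b\}$. Mark all states. Then $Q$ is an observer, (S2) is vacuous, and
$$\pi(L)=K\cup KbA^*,\qquad P(L)\|Q(L)=A^*\cup A^*bA^*.$$
So $G_{hi}$ is exact if and only if $K=A^*$. ∎

## 7. Proof of Theorem 3

Let $A,B$ be disjoint nonempty alphabets, and let $J\subseteq(A\cup B)^*$ be regular. It is undecidable whether the rational relation
$$R_J=\{(w|_A,w|_B):w\in J\}$$
equals $A^*\times B^*$ [4]; see [11] for this form of the problem. Replacing $J$ by $A^*\cup BJ$ preserves the answer, so assume $A^*\subseteq J$.

Let $G$, with all states marked, generate the prefix closure of
$$(A\cup B)^*\,d\,B^*c\ \cup\ Jc.$$
The events of $A\cup\{d\}$ are local, observable and uncontrollable. The interface is $B\cup\{c\}$, where the events of $B$ are unobservable and $c$ is controllable.

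We have $Q(L)=B^*\cup B^*c$. From any word without $c$, every continuation in $B^*\cup B^*c$ can be realized, by first executing $d$ if it has not occurred. So $Q$ is an observer.

Suppose $R_J$ is universal. Observations in $A^*\cup A^*d$ can be realized together with every word of $B^*$. Observations in $A^*dc$ can be realized together with every word of $B^*c$, and by universality so can observations in $A^*c$.

For every closed task $C$, the language $Q(\mathrm{Opt}(G\|C))$ is therefore normal. It is then also controllable, since all uncontrollable interface events are unobservable. Thus condition (a) of Lemma 5 holds. Conditions (b) and (c) hold by the proof of Theorem 2. Hence $G_{hi}$ is exact for all closed tasks.

Suppose instead that $(u,t)\notin R_J$. Take the closed task that marks every word except $tc$. Enabling $c$ only at the observation $u$ gives a closed loop in which every word is marked. This loop contains $uc$, so $uc\in\mathrm{Opt}(G\|C)$.

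An interface supervisor that admits $uc$ also admits $tdc$, which has no marked extension. So no interface supervisor generates $\mathrm{Opt}(G\|C)$.

Both properties in the theorem are therefore equivalent, on these instances, to universality of $R_J$. ∎

## 8. Preservation of observability

The clock argument also decides the property for which OC and LOC were introduced. In this section controllable events may be unobservable.

A prefix-closed language $K\subseteq L'$ is *observable* in $L'$ if, for every controllable $\sigma$,
$$s_1\sigma\in K,\quad s_2\in K,\quad s_2\sigma\in L',\quad P(s_1)=P(s_2)\quad\Longrightarrow\quad s_2\sigma\in K.$$
Say that $Q$ *preserves observability* if, for every task $C$ and every regular prefix-closed $K\subseteq Q(L(G\|C))$, the language $K$ is observable in $Q(L(G\|C))$ exactly when $K\|L$ is observable in $L(G\|C)$.

Let a tilde replace each unobservable event by a fresh copy, which $Q$ keeps or erases like the original. A word over the enlarged alphabet has two *sides*. The first is obtained by erasing the copies. The second is obtained by erasing the original unobservable events and dropping the tildes. The two sides have the same observation. Put $L_\sigma=\{s:s\sigma\in L\}$.

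**Theorem 10.** $Q$ preserves observability if and only if
$$Q(L_\sigma\,\|\,\tilde L_\sigma)=Q(L_\sigma)\,\|\,Q(\tilde L_\sigma)\tag{4}$$
for $\sigma=\varepsilon$ and for every controllable $\sigma\in\Sigma_{hi}$. This is decidable in PSPACE.

The case $\sigma=\varepsilon$ of (4) is the test proposed for OC in [7], whose errata withdraw the resulting decidability claim.

*Proof.* Observability of $K$ always implies observability of $K\|L$, because $Q$ maps a violation of the latter to a violation of the former.

Assume (4), and let $t_1,t_2,\gamma$ violate observability of $K$. Put $\sigma=\gamma|_\Sigma$. Merge $t_1$ with $\tilde t_2$, and delete the private events and their copies. The result lies in the right side of (4). Lift it to $L_\sigma\|\tilde L_\sigma$ and reinsert the deleted events.

The two sides $s_1,s_2$ of the resulting word satisfy $P(s_1)=P(s_2)$, $Q(s_i)=t_i$, and $s_i\gamma\in L(G\|C)$. So they violate observability of $K\|L$.

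Conversely, suppose (4) fails. Its left side is always contained in its right side, so some word $w$ lies only in the right side. Take private observable events $e,g$, and let $t_1,t_2$ be the sides of $w^e$.

We have $t_1\ne t_2$. Otherwise $w$ would contain only observable events. We could then choose $s\in L_\sigma$ with $Q(s)=w$ and merge it with $\tilde s$, putting $w$ in the left side.

Let $\gamma=\sigma$ if $\sigma\ne\varepsilon$, and otherwise let $\gamma$ be a fresh private controllable event. Let $C$ generate the prefixes of $t_1g\gamma$ and $t_2g\gamma$, and put $K=L(C)\setminus\{t_2g\gamma\}$. Then $K$ is not observable.

A violation of observability of $K\|L$ would consist of words $s_1\gamma,s_2\gamma\in L(G\|C)$ with $P(s_1)=P(s_2)$ and $Q(s_2)=t_2g$. Since $s_1$ contains $g$ and $Q(s_1\gamma)\in K$, we would also have $Q(s_1)=t_1g$. Merge $s_1$ with $\tilde s_2$, and delete $e$ and $g$. By Lemma 6, this gives a word of $L_\sigma\|\tilde L_\sigma$ with $Q$-image $w$, a contradiction. Hence $K\|L$ is observable, and $Q$ does not preserve observability.

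Finally, both sides of (4) are accepted by nondeterministic automata of polynomial size, so their equality is decidable in PSPACE. ∎

Theorem 10 concerns the realizability of a given specification. We make no claim about locally maximal supervisors that disable unobservable events, for which a unique optimum need not exist.
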